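# On the Capacity of One-Hop Wireless Networks With Local Channel Knowledge and Arbitrary Fading

Claude

*Autonomous unpublished manuscript*

**Abstract**—Interference alignment allows the sum capacity of $K$ interfering fading links to grow linearly in $K$ at every signal-to-noise ratio (SNR). The schemes that achieve this growth require each source to know the channel gains of the entire network. We ask how much of the growth survives, at finite SNR and with arbitrary codes, if each source knows only its own outgoing gains.

We show that, for independent and identically distributed links of unit average power gain and transmit power $P\ge1$, the sum capacity is at most a universal constant times $\sqrt K\log(1+KP)$. The bound holds for every fading law, every time correlation, and every blocklength, even if the destinations know all the gains. It is attained, up to a universal constant, by a suitable fading law. We also show that a mobile network with local channel knowledge and no relaying has sum capacity of order $\sqrt K$, up to one logarithmic factor, and we obtain sublinear bounds for static networks with unequal path losses. The proofs compare the intended destination of a source with a small random sample of its unintended destinations.

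## I. Introduction and Summary of Results

The throughput of a large wireless network depends strongly on how interference is handled. If it is treated as noise, the throughput of $K$ source–destination pairs grows much more slowly than $K$. In a static planar network the transport capacity is of order $\sqrt K$ [1]. In a mobile network without relaying the throughput is $O(K^{\alpha/(\alpha+2)})$, where $\alpha>2$ is the path-loss exponent [2, Thm. III-3]. In the random-connection model of [3], where the gains are independent and identically distributed (i.i.d.), the one-hop throughput of on–off signaling is of order $\log K$ under Rayleigh fading [4]. It is $O(K^{1/3})$ whenever the power gain has finite variance [5], and this exponent is sharp [6].

None of these bounds holds for arbitrary codes. Interference alignment achieves $K/2$ degrees of freedom [7]. Its ergodic version gives link $k$ the rate $\frac12\mathbb E\log(1+2P|h_{kk}|^2)$, regardless of $K$, when the fading phases are independent and uniform [8]. Linear growth follows for dense geometric networks as well [9], [10]. These schemes need neither relays nor cooperation, but every source must track all $K^2$ gains. The extent to which alignment is possible with limited channel knowledge was left open in [7, Sec. VIII].

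A natural limitation is *local* knowledge: a source knows its $K$ outgoing gains, which it could measure by reciprocity. The available converse techniques do not cover this case. They require either that the inputs be independent of the gains, so that destinations are statistically equivalent [11], or that the gains retain some uncertainty at the transmitter [12].

Consider, for example, a destination that adds two consecutive samples. A source that knows the corresponding gains $h[1]$ and $h[2]$ can send a multiple of $(1/h[1],-1/h[2])$. This signal vanishes at that destination but not at the others. Local knowledge does permit some alignment: it yields $6/5$ degrees of freedom for three users [13]. The local-view framework of [14] addresses a related question in terms of worst-case gains. To our knowledge, no sublinear bound on the finite-SNR sum capacity of fading networks with exact local knowledge has been published.

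In this paper we prove such a bound. Up to logarithmic factors, the sum capacity is at most $\sqrt K$ whenever the sources are statistically alike (Theorem 6). The consequences are as follows.

1. **Random connections.** The largest sum capacity over all fading laws of unit average power gain is $\Theta(\sqrt K\log(1+KP))$, uniformly in $K$ and $P\ge1$. Linear growth at fixed SNR requires some source's gains to be known to $\Omega(K/\log^2K)$ sources (Corollary 8).
2. **Mobility without relaying.** The sum capacity lies between constant multiples of $\sqrt K$ and $\sqrt K\log K$, for every $\alpha>2$ (Corollary 9).
3. **Fixed positions.** The one-hop transport capacity is $O(\sqrt K\log^2K)$ under log-normal shadowing. It is $O(K^{2/3}\log K)$ in the phase-fading model of [9], where global knowledge makes it linear (Corollary 10).

Our approach is to compare one destination with many. A source may hide its signal from a given unintended destination. However, a random sample of $r$ destinations jointly learns almost as much about the signal as the intended destination does. The shortfall is of order $1/r$ on average, however the code depends on the source's own gains. On the other hand, a typical unintended destination learns only an amount of order $1/K$, because it hears the other sources too. The rate per link is therefore of order at most $r/K+1/r$, and we take $r\approx\sqrt K$.

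*Notation:* Boldface letters denote vectors in $\mathbb C^N$, $x[t]$ is the $t$th entry of $\mathbf x$, and $\odot$ is the entrywise product. Logarithms are natural unless a base is shown. A *$p$-random subset* contains each element independently with probability $p$. For a set function $f$ we write
$$\partial_jf(\mathcal J)\triangleq f(\mathcal J\cup\{j\})-f(\mathcal J\setminus\{j\}).$$
We call $f$ a *rank function* if it is nondecreasing and submodular and $f(\emptyset)=0$.

## II. System Model

### A. Channel and Signal Model

There are $K\ge2$ links, and source $k$ has a message for destination $k$. Over a block of $N$ channel uses, destination $j$ receives
$$\mathbf y_j=\sum_{k=1}^K\mathbf h_{jk}\odot\mathbf x_k+\mathbf w_j. \tag{1}$$
The noise vectors $\mathbf w_j\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ are independent. The inputs satisfy $\mathbb E\|\mathbf x_k\|^2\le NP$. This expectation includes the channel gains, so power control is allowed. There is no relaying and no feedback of channel outputs.

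The *state* of the network is $\Omega=(V,\theta_1,\dots,\theta_K)$. Here $V$ is public, and the private states $\theta_k$ are conditionally independent given $V$. The outgoing gains $(\mathbf h_{jk})_j$ of source $k$ are a function of $(V,\theta_k)$. Every destination knows $\Omega$. The messages, which include any randomness used by the encoders, are independent of each other, of $\Omega$, and of the noise. The noise is independent of $\Omega$.

### B. A Definition of Local Channel Knowledge

**Definition 1:** The encoders are *$L$-local* if $\mathbf x_k$ is a function of message $k$, of $V$, and of the private states in a fixed collection that source $k$ *observes*. This collection contains $\theta_k$, and each private state is observed by at most $L$ sources.

The basic case is $L=1$. The knowledge is exact and noncausal. Note that the inputs are conditionally independent given $\Omega$.

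### C. Assumptions on the Gains

We shall bound the sum rate of a *group* $\mathcal G\subseteq\{1,\dots,K\}$ of $M$ links. We assume that, for some $G>0$ and $0<\gamma\le1$,
$$\mathbb E|h_{jk}[t]|^{2\gamma}\le G^\gamma,\qquad j,k\in\mathcal G,\quad 1\le t\le N. \tag{2}$$
Values $\gamma<1$ accommodate gains of infinite average power. Our bounds depend on $P$, $G$, and $\gamma$ only through
$$\Lambda\triangleq\log(1+2KGP)+\frac1\gamma\log(1+K)>1. \tag{3}$$

Some relation between direct and cross gains is also needed. If the two kinds of gains have suitably different time correlations, linear growth is possible with no transmitter knowledge at all [15].

**Definition 2:** Let $0<c\le1$. The group $\mathcal G$ is *$c$-symmetric* if, for each $k\in\mathcal G$, there are reference gains $\mathsf g_k=(\mathbf g_{jk})_{j\in\mathcal G}$ and a set $\mathcal A_k\subseteq\mathcal G$, both functions of $(V,\theta_k)$, such that

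1. the conditional law of $\mathsf g_k$ given $V$ does not depend on $k$;
2. $\mathcal A_k$ is a $c$-random subset of $\mathcal G$, independent of $(V,\mathsf g_k)$, and $\mathbf h_{jk}=\mathbf g_{jk}$ for all $j\in\mathcal A_k$;
3. $\Pr[\mathbf h_{kk}\ne\mathbf g_{kk}]\le1/K$.

To meet the definition, one may enlarge the private states by auxiliary variables that the encoders ignore.

If the outgoing gains of all sources have the same conditional law given $V$, the whole network is $1$-symmetric: take $\mathbf g_{jk}=\mathbf h_{jk}$. Values $c<1$ are needed only in Section V-C.

## III. Network Capacity

### A. Mutual Information and Capacity

For given encoders, let
$$R_k\triangleq\frac1N I(\mathbf x_k;\mathbf y_k\mid\Omega).$$
We define $C$ as the supremum of $\sum_kR_k$ over all blocklengths and all $L$-local encoders. By Fano's inequality, no larger sum rate can be communicated reliably. The same holds for expected rates when the state is not ergodic and each destination decodes a state-dependent part of its message.

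### B. A Lower Bound on Capacity

Let source $k$ send conditionally independent $\mathcal{CN}(0,P_k[t])$ symbols, where the power $P_k[t]$ depends on what the source observes. Then
$$R_k=\frac1N\sum_{t=1}^N\mathbb E\log\left(1+\frac{P_k[t]\,|h_{kk}[t]|^2}{1+\sum_{i\ne k}P_i[t]\,|h_{ki}[t]|^2}\right). \tag{4}$$
All our lower bounds follow from (4) with on–off power control, as in [2], [4], [5]. Under ergodic time variation, these rates are achieved by Gaussian codebooks and single-user decoding.

## IV. An Upper Bound on Capacity

### A. Outline

We keep a random set $\mathcal S$ of interferers and remove the others. At destination $j$, the remaining disturbance is
$$\mathbf z_j(\mathcal S)\triangleq\sum_{i\in\mathcal S}\mathbf h_{ji}\odot\mathbf x_i+\mathbf w_j. \tag{5}$$
Its conditional law may be highly structured, but it cannot depend on a private state that no member of $\mathcal S$ observes. In Section IV-B we bound the rate of a source by what it leaks to a sample of destinations, plus a term that does not involve its code. In Section IV-C we show that both quantities are increments of bounded rank functions, and hence small on average.

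### B. Comparison With a Sample of Destinations

**Lemma 3:** Let $\mathbf x,\mathbf u,\mathbf z_0,\dots,\mathbf z_m$ be independent vectors with finite second moments. Assume that $\mathbf u\sim\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I)$ and that each $\mathbf z_j$ has finite differential entropy. For fixed vectors $\mathbf h_j$, set $\mathbf y_j(\mathbf v)=\mathbf h_j\odot\mathbf v+\mathbf z_j$. Then
$$I(\mathbf x;\mathbf y_0(\mathbf x))\le\frac{\mathbb E\|\mathbf x\|^2}{\sigma^2}+\sum_{j=1}^mI(\mathbf x;\mathbf y_j(\mathbf x))+I\bigl(\mathbf u;\mathbf y_0(\mathbf u)\mid\mathbf y_1(\mathbf u),\dots,\mathbf y_m(\mathbf u)\bigr). \tag{6}$$

*Proof:* See Appendix A. ∎

The last term of (6) does not depend on the law of $\mathbf x$. A source therefore cannot increase it by adapting its code to its gains. From now on we take $\sigma^2=KP$.

### C. Two Rank Functions

The next lemma is a standard sampling estimate. Its counterpart for matroids is used, for example, in [16].

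**Lemma 4:** If $f$ is a rank function on the subsets of a finite set and $\mathcal J$ is a $p$-random subset, then
$$\sum_j\mathbb E\,\partial_jf(\mathcal J)\le\frac{\mathbb Ef(\mathcal J)}p.$$

*Proof:* See Appendix A. ∎

**Lemma 5:** Assume (2).

a) For $j\in\mathcal G$, the function $F_j(\mathcal S)\triangleq I((\mathbf x_i)_{i\in\mathcal S};\mathbf z_j(\mathcal S)\mid\Omega)$, $\mathcal S\subseteq\mathcal G$, is a rank function bounded by $N\Lambda$. For $k\notin\mathcal S$,
$$\partial_kF_j(\mathcal S)=I\bigl(\mathbf x_k;\mathbf h_{jk}\odot\mathbf x_k+\mathbf z_j(\mathcal S)\mid\Omega\bigr). \tag{7}$$
The same holds if the noise in (5) has variance $1/2$.

b) Consider at most $K$ outputs $\mathbf g_j\odot\mathbf u+\mathbf z_j$, where the gains satisfy the moment bound in (2) and are determined by a random variable $\Xi$. Given $\Xi$, let $\mathbf u\sim\mathcal{CN}(\mathbf 0,KP\,\mathbf I)$ and the $\mathbf z_j$ be independent. Let each $\mathbf z_j$ contain an independent white Gaussian summand of variance at least $1/2$. Then
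$$\mathcal J\mapsto I\bigl(\mathbf u;(\mathbf g_j\odot\mathbf u+\mathbf z_j)_{j\in\mathcal J}\mid\Xi\bigr)$$
is a rank function bounded by $N\Lambda$.

*Proof:* See Appendix A. ∎

The submodularity in part a) is that of the entropy of sums of independent variables [17], [18].

### D. An Upper Bound for Symmetric Groups

Our main result is the following.

**Theorem 6:** Let $\mathcal G$ be a $c$-symmetric group of $M$ links that satisfies (2). For every blocklength and all $L$-local encoders,
$$\sum_{k\in\mathcal G}R_k\le9\Lambda\sqrt{\frac{LM}c}. \tag{8}$$

*Proof:* See Appendix B. ∎

### E. An Upper Bound for Publicly Known Amplitudes

When the path losses are unequal and publicly known, the laws of different gains can be mutually singular, and Definition 2 may fail. A weaker bound still holds.

**Theorem 7:** Let $\mathcal G$ be a group of $M$ links that satisfies (2). For $j,k\in\mathcal G$, let $\mathbf h_{jk}=a_{jk}\mathbf f_{jk}$, where the constants satisfy $0<a_{jj}\le2a_{jk}$. Assume that the vectors $\mathbf f_{jk}$ are i.i.d. and independent of $V$, and that their law is invariant under multiplication by scalars of unit modulus. For every blocklength and all $L$-local encoders,
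$$\sum_{k\in\mathcal G}R_k\le24\Lambda L^{1/3}M^{2/3}. \tag{9}$$

*Proof:* See Appendix C. ∎

The proof writes a direct channel as the sum of two channels that have the amplitude of a cross channel. It uses a noise-splitting device also employed in [19, App. E]: an observation is written as a sum of two parts, each carrying an independent share of the Gaussian noise, and both parts are revealed.

## V. Analysis of the Upper Bound for Three Network Models

### A. Random Connections

Let the vectors $\mathbf h_{jk}$ be i.i.d. with $\mathbb E|h_{jk}[t]|^2\le1$, let $\theta_k=(\mathbf h_{jk})_j$, and let $V$ be constant. The common law is otherwise arbitrary. It may be discrete or continuous, it may have any memory, and, as in [3], [5], it may depend on $K$.

**Corollary 8:** For every such law and every $P\ge1$,
$$C\le27\sqrt{LK}\,\log(1+KP). \tag{10}$$
For $L=1$, the supremum over all laws satisfies
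$$\frac1e\sqrt K\log(1+KP)\le\sup C\le27\sqrt K\log(1+KP). \tag{11}$$
The bounds in (11) remain valid if each source also knows all the incoming gains of its own destination.

*Proof:* See Appendix D. ∎

For i.i.d. Rayleigh fading, global knowledge gives $C\ge\frac K2\mathbb E\log(1+2P|h|^2)$ [8]. By (10), retaining a fixed fraction of this rate at fixed $P$ requires $L$ to be of order at least $K/\log^2K$. This conclusion covers vector-space, lattice, and ergodic alignment alike.

### B. Mobility Without Relaying

Let the $2K$ nodes move independently on the unit torus, with each position uniformly distributed at each time. The trajectories of the sources have a common law, which is otherwise arbitrary. Let
$$h_{jk}[t]=\rho_{jk}[t]^{-\alpha/2}f_{jk}[t],\qquad\alpha>2,$$
where $\rho_{jk}[t]$ is the distance from source $k$ to destination $j$. The fading vectors $\mathbf f_{jk}$ are i.i.d., independent of the motion, and satisfy $\mathbb E|f_{jk}[t]|^2\le1$.

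The public state consists of the trajectories of all destinations. The private state $\theta_k$ consists of the trajectory of source $k$ and its outgoing fading vectors.

**Corollary 9:** There are constants $c_1,c_2>0$, depending only on $\alpha$ and $P$, such that
$$C\le c_2\sqrt{LK}\log K.$$
If $|f_{jk}[t]|=1$, then also $C\ge c_1\sqrt K$.

*Proof:* See Appendix D. ∎

Hence, for $L=1$, waiting until the destination is nearby is optimal to within a factor of order $\log K$. Two-hop relaying achieves linear growth in this model [2], and no choice of one-hop code can match it. The exponent $1/2$ is smaller than the exponent $\alpha/(\alpha+2)$ in [2, Thm. III-3]. The hypotheses differ, however: [2] allows a centralized scheduler but treats interference as noise.

### C. Fixed Positions

Place the sources $s_k$ and destinations $d_k$ at arbitrary distinct, publicly known points of the unit square, and let
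$$\mathbf h_{jk}=|s_k-d_j|^{-\alpha/2}e^{\xi_{jk}}\mathbf f_{jk},\qquad\alpha>0.$$
The shadowing variables $\xi_{jk}\sim\mathcal N(0,\varsigma^2)$ are i.i.d. and constant in time. The $\mathbf f_{jk}$ are i.i.d., independent of the shadowing, and satisfy $\mathbb E|f_{jk}[t]|^2\le1$. Let $\theta_k=(\xi_{jk},\mathbf f_{jk})_j$. Following [1], we consider the *transport*
$$T\triangleq\sum_k|s_k-d_k|\,R_k.$$

**Corollary 10:** For all placements and all $L$-local encoders, the following bounds hold, with constants depending only on $\alpha$, $\varsigma$, and $P$.

a) If $\varsigma>0$, then $T=O(\sqrt{LK}\log^2K)$.

b) If $\varsigma=0$ and the law of $\mathbf f_{jk}$ is invariant under multiplication by scalars of unit modulus, then $T=O(L^{1/3}K^{2/3}\log K)$.

If $\alpha>2$ and $|f_{jk}[t]|=1$, some placement achieves transport of order $\sqrt K$.

*Proof:* See Appendix E. ∎

Part b) includes the phase-fading model of [9]. In that model, alignment with global knowledge gives every link a rate bounded away from zero.

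## VI. Conclusions

We bounded the sum capacity of one-hop networks in which the sources have exact but local channel knowledge. For statistically identical sources, the best possible growth is $\sqrt K$ up to logarithmic factors, whatever the code, the fading law, and the coherence time. The bound is tight within a constant factor over the class of random-connection networks, and within a logarithmic factor for mobile networks without relaying. In these models, the linear growth obtained by interference alignment requires nearly global channel knowledge.

Three limitations remain. First, (11) concerns the supremum over fading laws. For a particular light-tailed law, such as Rayleigh fading, the capacity at fixed SNR may be much smaller, and we have not determined its order. Second, we do not know whether the exponent $2/3$ in Theorem 7 can be lowered to $1/2$. Third, our proofs use the conditional independence of the inputs, and so do not cover cooperative schemes such as [20].

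## Appendix A: Proofs of Lemmas 3–5

*1) Lemma 3:* Let $\mathbf r=\mathbf x-\mathbf u$ and $\mathbf Y(\mathbf v)=(\mathbf y_1(\mathbf v),\dots,\mathbf y_m(\mathbf v))$. By the chain rule,
$$I(\mathbf x;\mathbf y_0(\mathbf x))\le I(\mathbf x;\mathbf r,\mathbf Y(\mathbf x))+I(\mathbf x;\mathbf y_0(\mathbf x)\mid\mathbf r,\mathbf Y(\mathbf x)).$$
The observations are conditionally independent given $\mathbf x$. The first term is therefore at most $I(\mathbf x;\mathbf r)+\sum_{j\ge1}I(\mathbf x;\mathbf y_j(\mathbf x))$, where
$$I(\mathbf x;\mathbf r)\le\sum_t\log\bigl(1+\mathbb E|x[t]|^2/\sigma^2\bigr)\le\mathbb E\|\mathbf x\|^2/\sigma^2.$$
For the second term, note that $\mathbf y_j(\mathbf x)-\mathbf h_j\odot\mathbf r=\mathbf y_j(\mathbf u)$. With $\mathsf h$ denoting differential entropy, we get
$$\begin{aligned}I(\mathbf x;\mathbf y_0(\mathbf x)\mid\mathbf r,\mathbf Y(\mathbf x))&=\mathsf h(\mathbf y_0(\mathbf u)\mid\mathbf r,\mathbf Y(\mathbf u))-\mathsf h(\mathbf z_0)\\&\le\mathsf h(\mathbf y_0(\mathbf u)\mid\mathbf Y(\mathbf u))-\mathsf h(\mathbf z_0)\\&=I(\mathbf u;\mathbf y_0(\mathbf u)\mid\mathbf Y(\mathbf u)).\end{aligned}$$

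*2) Lemma 4:* The variable $\partial_jf(\mathcal J)$ is independent of the event $\{j\in\mathcal J\}$. Hence
$$p\sum_j\mathbb E\,\partial_jf(\mathcal J)=\mathbb E\sum_{j\in\mathcal J}\partial_jf(\mathcal J).$$
Build $\mathcal J$ by adding its elements one at a time. By submodularity, adding $j$ increases $f$ by at least $\partial_jf(\mathcal J)$. The last sum is thus at most $f(\mathcal J)$.

*3) Lemma 5:* We use the inequality
$$\log\Bigl(1+b\sum_ia_i\Bigr)\le\log(1+Gb)+\frac1\gamma\log\Bigl(1+\sum_i(a_i/G)^\gamma\Bigr),\qquad a_i,b\ge0. \tag{12}$$
It follows from $1+xy\le(1+x)(1+y)$ and the subadditivity of $x\mapsto x^\gamma$.

In part a), we have $F_j(\mathcal S)=\mathsf h(\mathbf z_j(\mathcal S)\mid\Omega)-\mathsf h(\mathbf w_j)$. The conditional independence of the inputs then gives (7). The right-hand side of (7) is nonnegative and, by data processing, nonincreasing in $\mathcal S$. So $F_j$ is a rank function. With $P_i[t]=\mathbb E[|x_i[t]|^2\mid\Omega]$, the Gaussian maximum-entropy bound gives, for either noise variance,
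$$F_j(\mathcal S)\le\sum_t\mathbb E\log\Bigl(1+2\sum_{i\in\mathcal G}P_i[t]\,|h_{ji}[t]|^2\Bigr).$$
Apply (12) with $a_i=|h_{ji}[t]|^2$ and $b=2\sum_iP_i[t]$. Jensen's inequality over $\Omega$ and $t$, the power constraint, and (2) yield $F_j(\mathcal S)\le N\Lambda$.

In part b), the outputs are conditionally independent given $(\mathbf u,\Xi)$. Conditioning on additional outputs can then only decrease the information that a given output carries about $\mathbf u$, which is submodularity. By data processing, the function is at most
$$\sum_t\mathbb E\log\Bigl(1+2KP\sum_j|g_j[t]|^2\Bigr).$$
By (12) and Jensen's inequality, this is at most $N\Lambda$. ∎

## Appendix B: Proof of Theorem 6

Lemma 5a) gives $R_k\le F_k(\{k\})/N\le\Lambda$. This proves (8) when $2cLM<1$, because then $M\le\sqrt{LM/c}$. We may therefore assume that
$$p\triangleq(2cLM)^{-1/2}\le1.$$

We write $I_\omega$ for mutual information under the conditional law given $\Omega=\omega$. Let $\mathcal E_k$ be the event $\{\mathbf h_{kk}=\mathbf g_{kk}\}$, and set
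$$\bar R_k\triangleq\frac1N\mathbb E\bigl[\mathbb 1_{\mathcal E_k}I_\Omega(\mathbf x_k;\mathbf y_k)\bigr].$$

*1) The Exceptional States:* If $X\ge0$ and $\Pr[\mathcal B]\le1/K$, then
$$\mathbb E[\mathbb 1_{\mathcal B}\log(1+X)]\le K^{-1}\log(1+K\,\mathbb EX).$$
This follows from Jensen's inequality and the fact that $\epsilon\log(1+a/\epsilon)$ is nondecreasing in $\epsilon$. We also have $I_\Omega(\mathbf x_k;\mathbf y_k)\le\sum_t\log(1+P_k[t]|h_{kk}[t]|^2)$. Split each summand by (12), apply the preceding estimate to the complement of $\mathcal E_k$, and use concavity to average over $t$. We obtain
$$R_k\le\bar R_k+\Lambda/K. \tag{13}$$

*2) A Fixed Set of Interferers:* Fix $\mathcal S\subseteq\mathcal G$. Call $k\in\mathcal G$ *hidden* if no source in $\mathcal S$ observes $\theta_k$. In particular, a hidden $k$ is not in $\mathcal S$.

Let $\mathcal F$ consist of $V$ and the private states observed by members of $\mathcal S$. The conditional law of $\mathbf z_j(\mathcal S)$ given $\Omega$ is a function of $\mathcal F$. If $k$ is hidden, then $\theta_k$ is conditionally independent of $\mathcal F$ given $V$.

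Given $\Omega$, let $\mathbf z_j$, $j\in\mathcal G$, be independent of each other, of the inputs, and of $\mathbf u$, with $\mathbf z_j$ distributed as $\mathbf z_j(\mathcal S)$. Replacing $\mathbf z_j(\mathcal S)$ by $\mathbf z_j$ does not change the information that a single destination obtains about a source outside $\mathcal S$. Define
$$\varphi_{\omega,k}(\mathcal J)\triangleq I_\omega\bigl(\mathbf u;(\mathbf g_{jk}\odot\mathbf u+\mathbf z_j)_{j\in\mathcal J}\bigr).$$

Let $\mathcal J$ be a $p$-random subset of $\mathcal G$, independent of everything else, and let $k$ be hidden. Removing the interferers outside $\mathcal S$ can only increase $I_\omega(\mathbf x_k;\mathbf y_k)$. Now apply Lemma 3, with destination $k$ as index $0$ and with the sample $(\mathcal J\cap\mathcal A_k)\setminus\{k\}$. On $\mathcal E_k$, all the gains involved equal the reference gains. Hence
$$\mathbb 1_{\mathcal E_k}I_\omega(\mathbf x_k;\mathbf y_k)\le\frac{\mathbb E[\|\mathbf x_k\|^2\mid\omega]}{KP}+\sum_{j\in\mathcal J}I_\omega(\mathbf x_k;\mathbf h_{jk}\odot\mathbf x_k+\mathbf z_j)+\partial_k\varphi_{\omega,k}(\mathcal J\cap\mathcal A_k). \tag{14}$$
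The inequality also holds off $\mathcal E_k$, because its right-hand side is nonnegative.

*3) The Term That Does Not Depend on the Code of Source $k$:* By the first condition of Definition 2, the pair $(\mathcal F,\mathsf g_k)$ has the same law for all hidden $k$. Consequently,
$$\Phi(\mathcal B)\triangleq\mathbb E\,\varphi_{\Omega,k}(\mathcal B),\qquad\mathcal B\subseteq\mathcal G,$$
is the same function for all hidden $k$. By Lemma 5b), it is a rank function.

By the second condition, $\mathcal J\cap\mathcal A_k$ is a $cp$-random subset independent of $(\mathcal F,\mathsf g_k)$. The mean of the last term of (14) is therefore $\mathbb E\,\partial_k\Phi(\mathcal J')$, where $\mathcal J'$ is a $cp$-random subset of $\mathcal G$. The reference gains equal the true gains on $\mathcal A_k$, so Lemma 5b) gives
$$\mathbb E\,\Phi(\mathcal J')=\mathbb E\,\varphi_{\Omega,k}(\mathcal J\cap\mathcal A_k)\le N\Lambda.$$
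In particular, $\Phi$ is finite. Lemma 4 now yields
$$\sum_{k\text{ hidden}}\mathbb E\,\partial_k\Phi(\mathcal J')\le\frac{N\Lambda}{cp}. \tag{15}$$

*4) Averaging Over the Interferers:* Take expectations in (14), sum over the hidden $k$, and use (7) and (15). This gives
$$\sum_{k\text{ hidden}}\bar R_k\le1+\frac pN\sum_{j\in\mathcal G}\sum_{k\in\mathcal G}\partial_kF_j(\mathcal S)+\frac\Lambda{cp}.$$
Now let $\mathcal S$ be a $1/(2L)$-random subset of $\mathcal G$. At most $L$ sources observe $\theta_k$, so each $k$ is hidden with probability at least $1/2$. By Lemmas 4 and 5a), $\sum_k\mathbb E\,\partial_kF_j(\mathcal S)\le2LN\Lambda$ for every $j$. Hence
$$\frac12\sum_{k\in\mathcal G}\bar R_k\le1+2LpM\Lambda+\frac\Lambda{cp}=1+2\Lambda\sqrt{\frac{2LM}c}.$$
With (13) and $\Lambda>1$, we conclude that
$$\sum_{k\in\mathcal G}R_k\le2+\Lambda+4\sqrt2\,\Lambda\sqrt{LM/c}\le9\Lambda\sqrt{LM/c}.\qquad∎$$

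## Appendix C: Proof of Theorem 7

Fix disjoint sets $\mathcal S_1,\mathcal S_2\subseteq\mathcal G$. Define the hidden links and $\mathcal F$ as in Appendix B, with $\mathcal S=\mathcal S_1\cup\mathcal S_2$. If $k$ is hidden, then $(\mathbf f_{jk})_{j\in\mathcal G}$ is independent of $\mathcal F$. In this appendix, $\mathbf z_j(\mathcal S_i)$ and $F_j$ are defined with noise variance $1/2$.

Fix a hidden $k$. Set $\tilde{\mathbf f}_k=\mathbf f_{kk}$, and let $\tilde{\mathbf f}_j$, $j\ne k$, be new independent copies of the fading vector. All mutual informations below are conditioned on $\Omega$ and on these copies. Given these variables, let $\mathbf z_j^i$ and $\tilde{\mathbf z}_j^i$, for $j\in\mathcal G$ and $i=1,2$, be independent vectors distributed as $\mathbf z_j(\mathcal S_i)$. Define
$$\mathbf c_j^i\triangleq a_{jk}\mathbf f_{jk}\odot\mathbf u+\mathbf z_j^i,\qquad\mathbf b_j\triangleq a_{jj}\tilde{\mathbf f}_j\odot\mathbf u+\tilde{\mathbf z}_j^1+\tilde{\mathbf z}_j^2.$$
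Thus $\mathbf b_k$ is the output of the direct channel of link $k$, with interferers $\mathcal S$ and input $\mathbf u$.

Let $\mathcal J$ be a $p$-random subset and $\mathcal Q$ a $q$-random subset of $\mathcal G$, drawn independently. Write $\mathbf C=(\mathbf c_j^1,\mathbf c_j^2)_{j\in\mathcal J}$. Lemma 3 and (7) give
$$NR_k\le\frac NK+p\sum_{i=1}^2\sum_{j\in\mathcal G}\partial_kF_j(\mathcal S_i)+\mathbb E\,I(\mathbf u;\mathbf b_k\mid\mathbf C), \tag{16}$$
where $\mathbb E$ now averages over the random subsets. All outputs are conditionally independent given $\mathbf u$, so the chain rule gives
$$I(\mathbf u;\mathbf b_k\mid\mathbf C)\le I\bigl(\mathbf u;\mathbf b_k\mid(\mathbf b_j)_{j\in\mathcal Q\setminus\{k\}}\bigr)+\sum_{j\in\mathcal Q\setminus\{k\}}I(\mathbf u;\mathbf b_j\mid\mathbf C). \tag{17}$$

*1) The First Term of (17):* This term equals $\partial_k\Psi(\mathcal Q)$, where $\Psi(\mathcal B)\triangleq I(\mathbf u;(\mathbf b_j)_{j\in\mathcal B})$. The vectors $\tilde{\mathbf f}_j$ are i.i.d. and independent of $\mathcal F$, so $\Psi$ is the same for all hidden $k$. By Lemmas 4 and 5b), the means of these terms sum, over the hidden $k$, to at most $N\Lambda/q$.

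*2) The Second Term of (17):* Let $j\ne k$. Since $a_{jj}\le2a_{jk}$, there are complex numbers $\lambda_1,\lambda_2$ of unit modulus with $a_{jk}(\lambda_1+\lambda_2)=a_{jj}$. Hence $\mathbf b_j=\tilde{\mathbf c}_j^1+\tilde{\mathbf c}_j^2$, where
$$\tilde{\mathbf c}_j^i\triangleq a_{jk}\lambda_i\tilde{\mathbf f}_j\odot\mathbf u+\tilde{\mathbf z}_j^i.$$
With $\Phi_k^i(\mathcal B)\triangleq I(\mathbf u;(\mathbf c_l^i)_{l\in\mathcal B})$, we obtain
$$I(\mathbf u;\mathbf b_j\mid\mathbf C)\overset{(a)}\le\sum_{i=1}^2I\bigl(\mathbf u;\tilde{\mathbf c}_j^i\mid(\mathbf c_l^i)_{l\in\mathcal J\setminus\{j\}}\bigr)\overset{(b)}=\sum_{i=1}^2\partial_j\Phi_k^i(\mathcal J).$$
Here, (a) follows from data processing and conditional independence given $\mathbf u$. Step (b) holds because $\lambda_i\tilde{\mathbf f}_j$ and $\mathbf f_{jk}$ have the same law, and each is independent of $(\mathcal F,(\mathbf f_{lk})_{l\ne j})$. By Lemmas 4 and 5b), the second term of (17) has mean at most $2qN\Lambda/p$.

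*3) Averaging Over the Interferers:* Assign each member of $\mathcal G$ independently to $\mathcal S_1$ or to $\mathcal S_2$, with probability $1/(4L)$ each, and otherwise to neither. Each $k$ is then hidden with probability at least $1/2$. Sum (16) over the hidden $k$, average, and apply Lemmas 4 and 5a):
$$\frac12\sum_{k\in\mathcal G}R_k\le1+\Lambda\Bigl(8LpM+\frac{2qM}p+\frac1q\Bigr).$$
For $p=(L^2M)^{-1/3}$ and $q=(LM^2)^{-1/3}$, the expression in parentheses equals $11L^{1/3}M^{2/3}$. This proves (9). ∎

## Appendix D: Proofs of Corollaries 8 and 9

*1) Corollary 8, Upper Bound:* The network is $1$-symmetric and satisfies (2) with $G=\gamma=1$. For $P\ge1$ we have $\Lambda\le3\log(1+KP)$, so (10) follows from Theorem 6.

Suppose now that $L=1$ and that source $k$ also knows $(\mathbf h_{ki})_i$. The inputs remain conditionally independent given $\Omega$, so Lemma 5 still holds. We make three changes in Appendix B:

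- call $k$ hidden if $k\notin\mathcal S$;
- let $\mathcal F$ consist of all $\mathbf h_{ji}$ with $j\in\mathcal S$ or $i\in\mathcal S$;
- draw $\mathcal J$ from the complement of $\mathcal S$, and define $\Phi$ on the subsets of this complement.

The laws of the $\mathbf z_j(\mathcal S)$ are again functions of $\mathcal F$. For hidden $k$, the family $(\mathbf h_{jk})_{j\notin\mathcal S}$ is independent of $\mathcal F$, and its law does not depend on $k$. Hence (14), (15), and the final averaging hold unchanged.

*2) Corollary 8, Lower Bound:* Let $\epsilon=K^{-1/2}$. Independently over links and time, let $|h_{jk}[t]|^2=1/\epsilon$ with probability $\epsilon$, and $h_{jk}[t]=0$ otherwise. Source $k$ uses power $P/\epsilon$ when $h_{kk}[t]\ne0$ and is silent otherwise.

A source $i\ne k$ disturbs destination $k$ only if both $h_{ii}[t]$ and $h_{ki}[t]$ are nonzero. This event has probability $\epsilon^2=1/K$. By (4),
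$$\sum_kR_k\ge K\epsilon\,(1-1/K)^{K-1}\log(1+P/\epsilon^2)\ge e^{-1}\sqrt K\log(1+KP).$$

*3) Corollary 9, Upper Bound:* Given the trajectories of the destinations, the outgoing gains of the sources are i.i.d. The network is therefore $1$-symmetric. Take $\gamma=1/\alpha$. Jensen's inequality and comparison with a disc of unit area give
$$\mathbb E|h_{jk}[t]|^{2\gamma}\le\mathbb E\,\rho_{jk}[t]^{-1}\le2\sqrt\pi<4.$$
So (2) holds with $G=4^\alpha$, and $\Lambda=O(\log K)$. Theorem 6 gives the bound.

*4) Corollary 9, Lower Bound:* Let $r=\frac12K^{-1/4}$. Source $k$ uses power $P$ when $\rho_{kk}[t]\le r$ and is silent otherwise. On the torus, a source is active with probability $\pi r^2$, independently of its own position.

Condition on link $k$ being active. The probability that another active source lies within distance $r$ of destination $k$ is at most $K(\pi r^2)^2=\pi^2/16$. The mean interference power from active sources at distance greater than $r$ is at most
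$$K\pi r^2P\int_r^\infty2\pi\rho^{1-\alpha}\,d\rho=\frac{\pi^2Pr^{-\alpha}}{8(\alpha-2)}.$$
By Markov's inequality, this power exceeds four times the bound with probability at most $1/4$. Thus, with probability at least $1-\pi^2/16-1/4>1/8$, the fraction in (4) is at least
$$\frac{Pr^{-\alpha}}{1+\pi^2Pr^{-\alpha}/(2(\alpha-2))}\ge\beta\triangleq\Bigl(\frac1P+\frac{\pi^2}{2(\alpha-2)}\Bigr)^{-1}.$$
Therefore $\sum_kR_k\ge\frac18K\pi r^2\log(1+\beta)=\frac\pi{32}\sqrt K\log(1+\beta)$. ∎

## Appendix E: Proof of Corollary 10

*1) Partition Into Groups:* Let $\ell_k=|s_k-d_k|$ and $a_{jk}=|s_k-d_j|^{-\alpha/2}$. Link $k$ belongs to *class* $i\ge0$ if $2^{-i}<\ell_k\le2^{1-i}$. Let $K_i$ be the number of links in class $i$.

For $0<\delta\le1/4$, cover the unit square by $n_i\le4^{i+1}/\delta^2$ disjoint cells of side $\delta2^{-i}$. The links of class $i$ whose sources lie in the same cell form a group. For $j,k$ in one group, $\bigl||s_k-d_j|-\ell_j\bigr|\le\sqrt2\,\delta\ell_j$. Consequently,
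$$|\log(a_{jk}/a_{jj})|\le2\alpha\delta\qquad\text{and}\qquad|s_k-d_j|\ge2^{-i-1}. \tag{18}$$
The group thus satisfies (2) with $\gamma=1$ and $G=2^{\alpha(i+1)}e^{2\varsigma^2}$. The corresponding value of (3) is $\Lambda_i=O(i+\log K)$.

*2) Part a):* Set
$$\tau=\varsigma\sqrt{2\log(2K)},\qquad\delta=\min\{1/4,\ \varsigma^2/(2\alpha\tau)\}.$$
We first show that every group is $1/9$-symmetric. Write $\mathbf h_{jk}=a_{jj}e^{\eta_{jk}}\mathbf f_{jk}$. By (18), $\eta_{jk}\sim\mathcal N(m_{jk},\varsigma^2)$ with $|m_{jk}|\le\varsigma^2/\tau$ and $m_{kk}=0$.

Let $\mu$ be the law $\mathcal N(0,\varsigma^2)$ conditioned on $[-\tau,\tau]$. This interval has probability $\zeta\ge1-1/K\ge1/2$. On it, the density of $\mathcal N(m_{jk},\varsigma^2)$ relative to $\mathcal N(0,\varsigma^2)$ is at least
$$\exp\Bigl(-\frac{|m_{jk}|\tau}{\varsigma^2}-\frac{m_{jk}^2}{2\varsigma^2}\Bigr)\ge e^{-3/2}.$$
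Hence the law of $\eta_{jk}$ dominates the measure $c_{jk}\mu$, where $c_{jk}=1/9$ for $j\ne k$ and $c_{kk}=\zeta$.

We can therefore generate $\eta_{jk}$ as follows. Draw $\eta'_{jk}\sim\mu$ and a uniform $U_{jk}\in[0,1]$, all independently. If $U_{jk}\le c_{jk}$, set $\eta_{jk}=\eta'_{jk}$. Otherwise, draw $\eta_{jk}$ from the normalized remainder of its law. Definition 2 then holds with
$$\mathbf g_{jk}=a_{jj}e^{\eta'_{jk}}\mathbf f_{jk},\qquad\mathcal A_k=\{j\in\mathcal G:U_{jk}\le1/9\}.$$

By Theorem 6 and the Cauchy–Schwarz inequality, class $i$ contributes at most
$$2^{1-i}\cdot27\Lambda_i\sqrt{Ln_iK_i}\le108\,\Lambda_i\sqrt{LK_i}/\delta$$
to $T$. We have $1/\delta=O(\sqrt{\log K})$ and $\sum_{i\le\log_2K}\sqrt{K_i}\le\sqrt{K(1+\log_2K)}$. So the classes $i\le\log_2K$ contribute $O(\sqrt{LK}\log^2K)$. A link in any other class contributes at most $2^{1-i}\Lambda_i=O(K^{-1}\log K)$. This proves part a).

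*3) Part b):* Take $\delta=\min\{1/4,(\log2)/(2\alpha)\}$. By (18), $a_{jj}\le2a_{jk}$ within each group. Theorem 7 and Hölder's inequality show that class $i$ contributes at most
$$2^{1-i}\cdot24\Lambda_iL^{1/3}n_i^{1/3}K^{2/3}=O\bigl(2^{-i/3}(i+\log K)L^{1/3}K^{2/3}\bigr).$$
Summing over $i$ proves part b).

*4) The Lower Bound:* Let $m=\lfloor\sqrt K\rfloor$. Place $m^2$ sources at the centers of the squares of an $m\times m$ grid, each at distance $1/(4m)$ from its destination. These sources use constant power $P$, and the others are silent.

Since $\alpha>2$, the mean interference power at each of these destinations is at most $Bm^\alpha$, where $B$ depends only on $\alpha$, $\varsigma$, and $P$. With probability at least $1/4$, we have $\xi_{kk}\ge0$ and the interference power is at most $2Bm^\alpha$. On this event, the fraction in (4) is at least $4^\alpha P/(1+2B)$. Each of the $m^2$ rates is thus bounded below by a positive constant, and $T$ is at least a constant times $m$. ∎
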